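\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{clm}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Lev}{Lev}

\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\spl}{\mathfrak{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sacks}{\mathbb{S}}

\begin{document}

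\title{Sacks Indestructible Mad Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem whether there is a maximal almost disjoint family that stays maximal after adding a Sacks real. We show that such a family exists if $2^{\aleph_0}\leq\aleph_3$. We also show that it exists, whatever the size of the continuum, if there is no inner model with a measurable cardinal. So a model without such a family cannot be obtained without large cardinals. Whether ZFC alone suffices remains open.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a maximal family of reals is whether it can stay maximal when new reals are added. For towers there is a strong positive answer by Fischer and Schilhan \cite[Section 4]{FS}: in $L$, a single coanalytic maximal tower survives all proper Suslin posets. We deal with almost disjoint families, and we ask what can be done without an assumption such as $V=L$.

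A \emph{mad family} is an infinite set $\A\subseteq[\omega]^\omega$ whose members have pairwise finite intersections and which is maximal with this property. It is \emph{Sacks indestructible} if Sacks forcing preserves its maximality. This is the weakest property of its kind, since a mad family that survives some forcing adding a real also survives Sacks forcing (\cite{H1},\cite{BY}). It has been open since the work of Hru\v{s}\'ak \cite{H1} and of Brendle and Yatabe \cite{BY} whether Sacks indestructible mad families exist in ZFC; see also the survey \cite{H2}. They are known to exist if $\mathfrak{a}<\cc$, if $\bb=\cc$ and if $\cov(\M)=\cc$ (\cite{H1},\cite{BY}). Recently Pelayo-G\'omez \cite{PG} obtained from $\mathfrak{d}=\omega_1$ a mad family that survives every $\omega^\omega$-bounding forcing. As far as we know, the problem was open even under $\cc=\aleph_2$. Our main result is the following.

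\begin{theorem}\label{thm:main}
Each of the following implies that there is a Sacks indestructible mad family.
\begin{enumerate}
\item There is no inner model with a measurable cardinal.
\item $\cc\leq\aleph_3$.
\item $\bb=\aleph_1$ and $\spl<\aleph_\omega$.
\end{enumerate}
\end{theorem}

In particular there is such a family in every set forcing extension of $L$. We stress that this falls short of a proof in ZFC. The situation is comparable to that of completely separable mad families after Shelah's paper \cite{Sh}, where a negative answer was also shown to need large cardinals.

One step of our proof resembles the idea behind the indestructible towers of \cite{FS}. There, a name for a real is replaced by a ground model object that collects its possible values. Then the set at hand is cut in two, and a dichotomy about that object tells in which half the construction continues. We run a similar step along all branches of a tree. For a Sacks name, either exactly one half is large and we follow it, or both halves are large and we branch. After $\omega$ many branchings the name is spread over a Cantor set of nodes, and a new member of the family is placed over a part of this set.

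The proof uses several known ideas. Trees of splitting sets go back to Balcar and Simon \cite{BS}. The distinction between $\spl\leq\bb$ and $\bb<\spl$, and the use in the second case of additional splitting sets that are built from a scale and from countable sets listed in advance, are modelled on \cite{Sh}; see also \cite{MRS}. In those constructions each member sits at a single node. For Sacks names this is impossible, and the main new work is to control the overlaps between the Cantor sets. For this we use Simon's theorem \cite{Si} that Sacks forcing collapses $\cc$ to $\bb$.

In Section 2 we translate names into combinatorics. Section 3 isolates the two covering properties that the proof needs and derives them from the hypotheses of Theorem~\ref{thm:main}. In Section 4 we draw two consequences from the collapse of the continuum (Lemmas~\ref{lem:stages} and~\ref{lem:clopen}). The family is constructed in Section 5. We show that it is indestructible in Section 6 when $\bb<\spl$ (Theorem~\ref{thm:caseA}) and in Section 7 when $\spl\leq\bb$ (Theorem~\ref{thm:caseB}).

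For cardinal characteristics we refer to \cite{Bl}. We say that a set is \emph{a.d.\ from} a family $\F$ if it has finite intersection with every member of $\F$.

\section{Names and positive sets}

Sacks forcing $\Sacks$ consists of the nonempty perfect subsets of $2^\omega$, ordered by inclusion. It is proper, and its generic real $\dot z$ is forced to avoid a ground model Borel set iff that set is countable. We write $T_P\subseteq 2^{<\omega}$ for the tree of a perfect set $P$. An uncountable Borel set contains $\cc$ pairwise disjoint perfect sets. Hence it has a perfect subset avoiding any given set of size less than $\cc$, a fact that we use without further mention.

\begin{definition}
A \emph{labelling} is an injection $f\colon 2^{<\omega}\to\omega$. For $z\in2^\omega$ and $Y\subseteq\omega$ let
$$f[z]=\{f(z\res k):k\in\omega\},\qquad G_f(Y)=\{z\in2^\omega: f[z]\cap Y\text{ is infinite}\}.$$
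The set $Y$ is \emph{$f$-positive} if $G_f(Y)$ is uncountable, and \emph{$f$-null} otherwise. A \emph{sublabelling} of $f$ is a labelling of the form $w\mapsto f(t_w)$, where $t_{w0}$ and $t_{w1}$ are incomparable extensions of $t_w$ for each $w\in 2^{<\omega}$.
\end{definition}

We drop $f$ when it is clear. The null sets form an ideal containing the finite sets. A set that is positive for a sublabelling of $f$ is $f$-positive.

Call $Y$ \emph{dense in} $P$ if every $t\in T_P$ has an extension $t'\in T_P$ with $f(t')\in Y$. Then $G_f(Y)\cap P$ is comeager in $P$, so $Y$ is positive. Conversely, $Y$ is dense in every perfect subset of $G_f(Y)$.

\begin{lemma}\label{lem:names}
Suppose that $P\in\Sacks$ forces $\dot x\in[\omega]^\omega$. Then there are a labelling $f$ and a continuous injection $\iota\colon2^\omega\to P$ such that $\ran\iota$ forces $f[\iota^{-1}(\dot z)]\subseteq\dot x$. If $P$ forces $\dot x\subseteq f_0[\dot z]$ for a labelling $f_0$, then $f$ can be taken to be a sublabelling of $f_0$.
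\end{lemma}

\begin{proof}
Build a fusion system of conditions $P_w\subseteq P$, for $w\in2^{<\omega}$, and distinct numbers $f(w)$ such that $P_w$ forces $f(w)\in\dot x$. Let $\iota(z)$ be the point in $\bigcap_nP_{z\res n}$. In the second situation $f(w)=f_0(t_w)$ for a node $t_w$ with $P_w\subseteq[t_w]$. It suffices to choose $P_{w0}$ and $P_{w1}$ above incomparable nodes and to take $t_{w0},t_{w1}$ longer than these.
\end{proof}

This gives the direction that we need of the known characterization of Sacks indestructibility (\cite{H1},\cite{BY}).

\begin{lemma}\label{lem:criterion}
Let $\A$ be an infinite almost disjoint family that has an $f$-positive member for every labelling $f$. Then $\A$ is a Sacks indestructible mad family.
\end{lemma}

\begin{proof}
Given $P$ and $\dot x$, take $f$ and $\iota$ as above. Choose $a\in\A$ and a perfect $Q\subseteq G_f(a)$. Then $\iota[Q]$ forces that $\dot x\cap a$ is infinite.
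\end{proof}

We fix two objects for the rest of the paper. The first is an unbounded $\leq^*$-increasing sequence $\seq{g_j:j<\bb}$ of strictly increasing functions with $g_j(n)\geq2n$. A set $a\subseteq\omega$ is \emph{$j$-sparse} if $g_j(m)<n$ whenever $m<n$ are in $a$.

For the second, let $\lambda=\max(\bb,\spl)$. This cardinal has uncountable cofinality, and there is an $\omega$-splitting family of size $\lambda$ (\cite{KW},\cite{Bl}). So we can fix infinite coinfinite sets $\seq{S_\alpha:\alpha<\lambda}$ such that any countably many infinite subsets of $\omega$ are all split by a single $S_\alpha$.

\begin{lemma}\label{lem:basic}
Let $f$ be a labelling and let $Y$ be positive.
\begin{enumerate}
\item For each $j<\bb$ there is a sublabelling of $f$ whose range is a $j$-sparse subset of $Y$.
\item If $|\F|<\bb$ and $Y\cap F$ is null for all $F\in\F$, then $Y$ has a positive subset that is a.d.\ from $\F$.
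\item There is $\alpha<\lambda$ such that $G_f(Y\cap S_\alpha)\cap G_f(Y\setminus S_\alpha)$ is uncountable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\subseteq G_f(Y)$ be perfect. For (1), choose the nodes $t_w\in T_P$ one at a time, with labels in $Y$ that grow fast enough.

For (2), shrink $P$ so that it misses $G_f(Y\cap F)$ for all $F\in\F$. Let $\{z_m:m\in\omega\}$ be dense in $P$ and put $y_m=Y\cap f[z_m]$. Each $F\in\F$ has finite intersection with each $y_m$. As $|\F|<\bb$, there is $h\in\omega^\omega$ such that for each $F\in\F$ we have $F\cap y_m\subseteq h(m)$ for almost all $m$. The set $\bigcup_m(y_m\setminus h(m))$ is a.d.\ from $\F$ and dense in $P$.

For (3), let $S_\alpha$ split $Y\cap\{f(t'):t\subseteq t'\in T_P\}$ for every $t\in T_P$. Then $Y\cap S_\alpha$ and $Y\setminus S_\alpha$ are both dense in $P$.
\end{proof}

By (3) and Lemma~\ref{lem:names}, $\{S_\alpha:\alpha<\lambda\}$ is still a splitting family after adding a Sacks real.

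We say that $Y$ \emph{lies above} $t$ if $Y\subseteq\{f(t'):t\subseteq t'\}$. A \emph{scheme} is a system $\seq{Y_w,t_w:w\in2^{<\omega}}$ of positive sets and nodes such that $f(t_w)\in Y_w$, and such that $Y_{w0}$ and $Y_{w1}$ are subsets of $Y_w$ lying above two incomparable extensions of $t_w$. Then $w\mapsto f(t_w)$ is a sublabelling, and for each $n$ its range is almost contained in $\bigcup_{|w|=n}Y_w$.

Schemes are built from two observations, both obtained by taking condensation points of the sets $G_f(Y)$. First, for positive $Y$ there is $t$ such that $f(t)\in Y$ and the part of $Y$ above $t$ is positive. Second, two positive sets lying above $t$ have positive subsets lying above incomparable extensions of $t$.

\begin{lemma}\label{lem:fusion}
Let $Y$ be positive and let $\F_n$, $n\in\omega$, be families of sets. Suppose that for each $n$, every positive subset of $Y$ has a positive subset that is a.d.\ from $\F_n$. Then $Y$ has a positive subset that is a.d.\ from $\bigcup_n\F_n$.
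\end{lemma}

\begin{proof}
Build a scheme of subsets of $Y$ in which $Y_w$ is a.d.\ from $\F_{|w|}$, and take $\{f(t_w):w\in2^{<\omega}\}$.
\end{proof}

\section{Two covering properties}

Since $\Sacks$ is isomorphic to each of its cones, it decides the cardinality that the ground model continuum has in the extension. We call this cardinal $\kappa$. By properness and Simon's theorem \cite{Si},
$$\omega_1\leq\kappa\leq\bb.$$
The symbols $\bb$ and $\cc$ always denote the values computed in $V$. Consider the following statements.
\begin{enumerate}
\item[(C1)] Let $\nu\leq\lambda$ be an uncountable cardinal. If $\cf\nu>\omega$, then $\cof([\nu]^\omega,\subseteq)=\nu$. If $\cf\nu=\omega$, then $\square_\nu$ holds.
\item[(C2)] $\Sacks$ forces that every subset of $\cc$ of size less than $\kappa$ is contained in a set of $V$ whose size in $V$ is less than $\bb$.
\end{enumerate}

\begin{theorem}\label{thm:covering}
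If $\bb<\cc$ and \textup{(C1)} and \textup{(C2)} hold, then there is a Sacks indestructible mad family.
\end{theorem}

Before proving this, let us see that it suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\bb=\cc$ is known: go through all labellings in order type $\cc$, and whenever the current one has no positive member yet, add a $0$-sparse one by Lemma~\ref{lem:basic}. So assume $\bb<\cc$. We check (C1) and (C2). For countable sets (C2) follows from properness. Hence (C2) holds if $\kappa=\omega_1$.

(1) We use the covering theorem for the Dodd--Jensen core model $K$ (\cite{DJ},\cite{Mi}). If there is no inner model with a measurable cardinal, then in $V$ and in every set forcing extension, each uncountable set of ordinals is contained in a set of $K$ of the same cardinality. The model $K$ satisfies GCH and is not changed by set forcing. Moreover $\square_\nu$ then holds in $V$ for all singular $\nu$, since it holds in $K$ \cite{W} and $K$ computes $\nu^+$ correctly.

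Let $\nu\geq\omega_2$ and $\cf\nu>\omega$. Every countable subset of $\nu$ is contained in a bounded subset of $\nu$ that lies in $K$ and has size $\aleph_1$. There are only $\nu$ of those, and $\cof([\omega_1]^\omega)=\omega_1$. This gives (C1). In the Sacks extension, an uncountable set of ordinals of size less than $\kappa$ is covered by a set of $K\subseteq V$ of order type less than $\kappa\leq\bb$. This gives (C2).

(3) Here $\kappa=\omega_1$, and (C1) holds because $\cof([\aleph_n]^\omega)=\aleph_n$ for $0<n<\omega$.

(2) Again (C1) holds, and the only case left is $\kappa=\bb=\omega_2$ and $\cc=\omega_3$. By a lemma of Shelah (see \cite[Chapter 23]{J}), if $\nu$ is regular and a forcing preserves $\nu^+$, then it forces $\cf\nu=\cf|\nu|$. As $|\Sacks|=\cc$, the ordinal $\omega_3^V$ has cofinality $\omega_2$ in the extension. So a subset of it of size $\aleph_1$ is bounded, and thus contained in a set that has size $\aleph_2$ in $V$. Since $\omega_1$ and $\omega_2$ are preserved, it is contained in a proper initial segment of a ground model enumeration of that set in type $\omega_2$.
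\end{proof}

From now on we assume $\bb<\cc$, (C1) and (C2).

\section{Collapsing the continuum}

By a Cantor set we mean a homeomorphic copy of $2^\omega$. The first lemma arranges continuum many Cantor sets in $\kappa$ stages so that each of them meets only a few earlier ones.

\begin{lemma}\label{lem:stages}
Let $\seq{C_f:f\in I}$ be Cantor sets in a Hausdorff space, where $|I|\leq\cc$. Then there are Cantor sets $Z_f\subseteq C_f$ and ordinals $i(f)<\kappa$ such that
\begin{enumerate}
\item if $f\neq f'$ and $i(f)=i(f')$, then $Z_f\cap Z_{f'}=\emptyset$,
\item for each $f$, fewer than $\bb$ many $f'$ satisfy both $i(f')<i(f)$ and $Z_f\cap Z_{f'}\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal W$ be a maximal family of Cantor sets with pairwise countable intersections. After shrinking, each $C_f$ is contained in some $W\in\mathcal W$. The poset of Cantor subsets of $W$ is isomorphic to $\Sacks$, so it has a name $\dot e_W$ for a surjection from $\kappa$ onto $I$. By (C2) we can choose a Cantor set $C'_f\subseteq C_f$, an ordinal $i(f)<\kappa$ and a set $J_f\subseteq I$ of size less than $\bb$ such that $C'_f$ forces
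$$\dot e_W(i(f))=f\quad\text{and}\quad \dot e_W(i)\in J_f\text{ for all }i<i(f).$$

Suppose that $f\neq f'$ and that $C'_f\cap C'_{f'}$ is uncountable. Then the two sets lie in the same $W$ and are compatible conditions. So $i(f)\neq i(f')$, and $i(f')<i(f)$ implies $f'\in J_f$.

Finally well-order $I$ in type at most $\cc$. Let $Z_f\subseteq C'_f$ be a Cantor set that misses $C'_{f'}$ for all earlier $f'$ for which $C'_f\cap C'_{f'}$ is countable.
\end{proof}

The second lemma is needed only in Section 7.

\begin{lemma}\label{lem:clopen}
Let $\B$ be a family of fewer than $\kappa$ Borel subsets of $2^\omega$. Then every perfect set has a perfect subset in which the traces of all members of $\B$ are relatively clopen.
\end{lemma}

The proof uses the oscillation of three reals, an idea that we take from Veli\v{c}kovi\'c and Woodin \cite{VW}. Identify $[\omega]^\omega$ with the space of increasing sequences. A superperfect set is the set of branches of a nonempty tree in which every node extends to an \emph{$\omega$-node}, i.e.\ a node with infinitely many immediate successors.

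\begin{lemma}\label{lem:triples}
There are Cantor sets $Q(W,\xi)\subseteq W$, for superperfect $W\subseteq[\omega]^\omega$ and $\xi<\cc$, any two of which have at most two points in common.
\end{lemma}

\begin{proof}
For $r\in2^\omega$ let $v_r\in3^\omega$ be the word obtained from $r$ by replacing each $0$ by $012$ and each $1$ by $0121012$. The map $r\mapsto v_r$ is injective. Call $r$ and $r'$ equivalent if, up to a permutation of the three letters, some tail of $v_r$ is a tail of $v_{r'}$. The classes are countable. So we can assign pairwise inequivalent reals to the $\cc$ many pairs $(W,\xi)$.

Let $r$ be assigned to $(W,\xi)$. Let $\seq{d_n:n\in\omega}$ be obtained from $r$ by replacing each $0$ by $\uparrow$ and each $1$ by $\uparrow\downarrow\uparrow$. We choose $\omega$-nodes $t_w$ of the tree of $W$, starting with any $t_\emptyset$. In round $n$ we go through all $w\in2^{n+1}$, in increasing lexicographic order if $d_n$ is $\uparrow$ and in decreasing order otherwise. We let $t_w$ properly extend $t_{w\res n}$, with all new entries above all numbers used so far. Put
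$$Q(W,\xi)=\Big\{\bigcup_nt_{z\res n}:z\in2^\omega\Big\}.$$

Take three points of this set and number them $0,1,2$ according to the lexicographic order of their indices $z$. They are almost disjoint. List a tail of their union in increasing order, record to which of the three each element belongs, and delete consecutive repetitions. Each late round contributes $012$ or $210$ before the deletion, so the resulting word shares a tail with $v_r$. Thus any three points of $Q(W,\xi)$ determine the class of $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clopen}]
The statement is clear for a single set. By fusion, if it holds for countably many families then it holds for their union. So we may assume that $\nu=|\B|$ has uncountable cofinality.

By (C1) there is a cofinal $\mathcal C\subseteq[\B]^\omega$ of size $\nu$. For each $\mathcal E\in\mathcal C$ fix a closed $F_{\mathcal E}\subseteq[\omega]^\omega$ and a continuous bijection $\psi_{\mathcal E}\colon F_{\mathcal E}\to2^\omega$ under which all members of $\mathcal E$ have clopen preimages \cite[7.8, 13.1, 13.5]{K}.

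Suppose that the lemma fails for $P_0$, and let $P\subseteq P_0$ be perfect. Choose $\mathcal E\in\mathcal C$ that contains, for each $t\in T_P$, a set whose trace on $P\cap[t]$ is not relatively clopen. The closed set $\psi_{\mathcal E}^{-1}[P]$ is not $\sigma$-compact. Otherwise, by the Baire category theorem, the image of a compact subset of it contains some nonempty $P\cap[t]$. But $\psi_{\mathcal E}$ is a homeomorphism on compact sets, so all members of $\mathcal E$ would have clopen traces on $P\cap[t]$. Hence $\psi_{\mathcal E}^{-1}[P]$ contains a superperfect set \cite[21.23]{K}.

Define a name $\dot e$ for a partial function from $\mathcal C$ to $\cc$ by letting $\psi_{\mathcal E}[Q(W,\xi)]$ force $\dot e(\mathcal E)=\xi$ whenever $W\subseteq F_{\mathcal E}$. For fixed $\mathcal E$ these conditions are pairwise incompatible. By the previous paragraph, $P_0$ forces that $\dot e$ is onto $\cc$. This contradicts $\nu<\kappa$.
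\end{proof}

\section{A tree of partitions}

We now construct the family $\A=\bigcup_{\theta<\lambda}\A_\theta$ together with a tree of height $\lambda$. The elements of $\A_\theta$ are called the \emph{members of level} $\theta$, and we write $\A_{<\theta}=\bigcup_{\alpha<\theta}\A_\alpha$.

To each node $\sigma$ of length $\alpha$ we attach a finite partition $\Pi(\sigma)$ of $\omega$ that refines $\{S_\alpha,\omega\setminus S_\alpha\}$. It may depend on $\sigma$ and on the construction of $\A_{<\alpha}$, and it will be specified in Sections 6 and 7. A \emph{node of length} $\theta$ is a function $\sigma$ on $\theta$ with $\sigma(\alpha)\in\Pi(\sigma\res\alpha)$ for all $\alpha<\theta$. The set $\Lev_\theta$ of these nodes carries the product topology with discrete coordinates.

A free ultrafilter $\mathcal U$ on $\omega$ has a unique \emph{address} $\sigma\in\Lev_\theta$ with $\sigma(\alpha)\in\mathcal U$ for all $\alpha<\theta$. Let $K_\theta(Y)\subseteq\Lev_\theta$ be the set of addresses of the free ultrafilters that contain $Y$. Clearly
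\begin{equation}\label{eq:ad}
K_\theta(Y)\cap K_\theta(Y')=\emptyset\quad\text{implies that}\quad Y\cap Y'\text{ is finite}.
\end{equation}
An infinite set $Y$ \emph{converges to} $\sigma\in\Lev_\theta$ if $Y\subseteq^*\sigma(\alpha)$ for all $\alpha<\theta$.

If $f$ is a labelling and $\ran f\in\mathcal U$, then the \emph{$f$-limit} of $\mathcal U$ is the unique $z\in2^\omega$ such that $\{f(t):z\res n\subseteq t\}\in\mathcal U$ for all $n$.

\begin{definition}
A labelling $f$ is \emph{$\theta$-regular} if there is a continuous injection $\varphi_f\colon2^\omega\to\Lev_\theta$ such that
\begin{enumerate}
\item every free ultrafilter containing $\ran f$ with $f$-limit $z$ has address $\varphi_f(z)$,
\item $\{\varphi_f(z)\res\alpha:z\in2^\omega\}$ is finite for each $\alpha<\theta$.
\end{enumerate}
\end{definition}

If $f$ is $\theta$-regular, then so are its sublabellings, and $K_\theta(f[T_P])\subseteq\varphi_f[P]$ for every perfect $P$. Here $f[T_P]=\{f(t):t\in T_P\}$.

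Suppose that $\Lev_\theta$ and $\A_{<\theta}$ are defined. Let $I_\theta$ be the set of $\theta$-regular labellings whose range is a.d.\ from $\A_{<\theta}$. Apply Lemma~\ref{lem:stages} to $\seq{\ran\varphi_f:f\in I_\theta}$ to get $Z_f$ and $i(f)$, and put $P_f=\varphi_f^{-1}[Z_f]$. We treat the labellings $f\in I_\theta$ by recursion on $i(f)$. Let
$$\B_f=\{a_{f'}: f'\in I_\theta,\ i(f')<i(f),\ Z_{f'}\cap Z_f\neq\emptyset,\ a_{f'}\text{ is defined}\}.$$
Then $|\B_f|<\bb$. If $\B_f$ has an $f$-positive element, we leave $a_f$ undefined. Otherwise we use Lemma~\ref{lem:basic} to choose a set $a_f\subseteq f[T_{P_f}]$ that is $f$-positive, $i(f)$-sparse and a.d.\ from $\B_f$. Any $f$-positive subset of this set would do as well, and we will use this freedom in Section 7.

Let $\A_\theta$ consist of the sets $a_f$ that were defined. We say that $a_f$ has \emph{stage} $i(f)$ and \emph{passes through} the nodes in $Z_f$. Note that $K_\theta(a_f)\subseteq Z_f$, and that at most one member of each stage passes through a given node.

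By \eqref{eq:ad} and the choice of $a_f$, the family $\A$ is almost disjoint. The construction also gives the following.

\begin{lemma}\label{lem:served}
If $f$ has a $\theta$-regular sublabelling whose range is a.d.\ from $\A_{<\theta}$, then $\A$ has an $f$-positive member. \qed
\end{lemma}

We will show that $\A$ has an $f$-positive member for every $f$. Then $\A$ is infinite, because finitely many sparse sets cannot cover a cofinite set, and Lemma~\ref{lem:criterion} applies. Regular sublabellings are supplied by the next lemma.

\begin{lemma}\label{lem:regular}
Let $f$ be a labelling with the following property.
\begin{enumerate}
\item[$(\dagger)$] If $Y$ is positive, $\sigma$ is a node and $Y\setminus\sigma(\alpha)$ is null for all $\alpha<|\sigma|$, then some positive $Y'\subseteq Y$ converges to $\sigma$.
\end{enumerate}
Here $|\sigma|$ is the length of $\sigma$. Then $f$ has a $\theta$-regular sublabelling $f'$ for some $\theta<\lambda$. If $Y'$ in $(\dagger)$ can always be taken a.d.\ from $\A_{<|\sigma|}$, then $\ran f'$ can be taken a.d.\ from $\A_{<\theta}$.
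\end{lemma}

\begin{proof}
We build a scheme $\seq{Y_w,t_w}$ and nodes $\tau_w$ such that $Y_w$ converges to $\tau_w$. Let $Y_\emptyset=\ran f$ and $\tau_\emptyset=\emptyset$.

Given $Y_w$, choose $t_w$ such that $f(t_w)\in Y_w$ and the part $Y$ of $Y_w$ above $t_w$ is positive. Every finite partition has a piece whose intersection with $Y$ is positive. Climb the tree by following this piece for as long as it is unique. By Lemma~\ref{lem:basic}(3) we arrive at a node $\sigma\supseteq\tau_w$ such that $Y$ has positive intersection with two distinct pieces $X_0,X_1\in\Pi(\sigma)$. For $k<2$ let $\tau_{wk}=\sigma^\frown X_k$. Apply $(\dagger)$ to $Y\cap X_k$ and $\tau_{wk}$, and shrink the two resulting sets so that they lie above incomparable extensions of $t_w$. This gives $Y_{w0}$ and $Y_{w1}$. Under the additional assumption we take each $Y_w$ a.d.\ from $\A_{<|\tau_w|}$.

The function $z\mapsto\sup_n|\tau_{z\res n}|$ has Borel level sets. Its values lie in the closure of a countable subset of $\lambda$, so there are only countably many of them and they are below $\lambda$. Hence it has a constant value $\theta$ on a perfect set $P$. By compactness, for each $\alpha<\theta$ there is $n$ such that
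\begin{equation}\label{eq:uniform}
|\tau_w|>\alpha\quad\text{for all }w\in T_P\cap2^n.
\end{equation}
So $z\mapsto\bigcup_n\tau_{z\res n}$ is a continuous injection from $P$ to $\Lev_\theta$, and its values have only finitely many restrictions to each $\alpha<\theta$.

Let $f'$ be the sublabelling obtained by restricting $w\mapsto f(t_w)$ to the splitting nodes of $T_P$. The $f'$-limit of a free ultrafilter containing $\ran f'$ corresponds to a point $z\in P$. The ultrafilter contains every $Y_{z\res n}$, so its address is $\bigcup_n\tau_{z\res n}$. Thus $f'$ is $\theta$-regular. The last assertion follows from \eqref{eq:uniform}, since $\ran f'\subseteq^*\bigcup_{w\in T_P\cap2^n}Y_w$ for all $n$.
\end{proof}

\section{The case $\bb<\spl$}

In this section we prove the following.

\begin{theorem}\label{thm:caseA}
If $\bb<\spl$, then the partitions $\Pi(\sigma)$ can be chosen so that $\A$ has an $f$-positive member for every labelling $f$.
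\end{theorem}

Assume $\bb<\spl$. To obtain $(\dagger)$ we may have to avoid $\bb$ or more null sets at once, which is beyond Lemma~\ref{lem:basic}(2). We have two tools for this. The first deals with sets that are sparse enough. The argument for the Claim below is the one behind the description of $\non(\M)$ by selectors of finite sets in \cite{HMM}.

\begin{lemma}\label{lem:sparse}
Let $f$ be a labelling and let $Y$ be positive. There is $j<\bb$ with the following property. If $|\F|\leq\bb$ and each element of $\F$ is $i$-sparse for some $i\geq j$, then $Y$ has a positive subset that is a.d.\ from $\F$.
\end{lemma}

\begin{proof}
\begin{clm}
If $\mathcal H\subseteq\omega^\omega$ and $|\mathcal H|\leq\bb$, then there are an infinite $X\subseteq\omega$ and numbers $c_k\leq k$, for $k\in X$, such that each $H\in\mathcal H$ satisfies $H(k)\neq c_k$ for almost all $k\in X$.
\end{clm}

\begin{proof}[Proof of Claim]
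We have $\bb<\spl\leq\non(\M)$. For fewer than $\non(\M)$ functions there is a function eventually different from all of them \cite[Theorem 2.4.7]{BJ}. So let $d$ be eventually different from $H\circ g_i$ for all $H\in\mathcal H$ and $i<\bb$. Choose $i$ such that $d(n)\leq g_i(n)$ for infinitely many $n$. For these $n$, put $k=g_i(n)$ into $X$ and let $c_k=d(n)$.
\end{proof}

Let $Y$ be dense in $P$. For each $m$ choose pairwise disjoint finite sets $L(m,c)\subseteq Y\setminus m$, for $c\leq m$, as follows. Whenever $t\in T_P$ is the root or satisfies $f(t)<m$, then $t$ has two incomparable extensions in $T_P$ with labels in $L(m,c)$. Let $h(m)=\max\bigcup_{c\leq m}L(m,c)$. Choose $j$ such that $h(m)\leq g_j(m)$ for infinitely many $m$. Among these $m$ choose $m_0<m_1<\cdots$ with $h(m_k)<m_{k+1}$.

Let $\F$ be as in the statement and $a\in\F$. For almost all $k$, the set $a$ has at most one point in $[m_k,h(m_k)]$. So there is $H_a\in\omega^\omega$ such that, for almost all $k$, $a$ meets $L(m_k,c)$ only if $c=H_a(k)$. Apply the Claim to $\{H_a:a\in\F\}$. The set $\bigcup_{k\in X}L(m_k,c_k)$ is a.d.\ from $\F$. It contains the range of a sublabelling, so it is positive.
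\end{proof}

The second tool is a list of countable sets, fixed in advance. A \emph{request} is a pair $(u,j)$ with $u\colon\omega\to\lambda\times\bb$ and $j<\bb$. A \emph{schedule} on $\gamma\leq\lambda$ assigns to each $\alpha<\gamma$ a finite set $R_\alpha$ of requests $(u,j)$ with $\ran u\subseteq\alpha\times\bb$.

A set $\Theta\subseteq\theta$ is \emph{closed at} $\theta$ if every countable subset of $\Theta\times\bb$ is contained in $\ran u$ for some $u$ such that $(u,j)\in\bigcup_{\alpha<\theta}R_\alpha$ for all $j<\bb$. An ordinal $\theta$ is \emph{tame} if it is a countable union of sets each of which has size less than $\bb$ or is closed at $\theta$. The next lemma is a variant of the usual constructions of Jensen matrices and Davies trees (\cite{FM},\cite{SS}).

\begin{lemma}\label{lem:schedule}
There is a schedule on $\lambda$ for which every $\theta\leq\lambda$ is tame.
\end{lemma}

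\begin{proof}
We begin with an observation. Let $I=[\delta,\theta)$ have as its order type a cardinal $\nu$ with $\bb\leq\nu\leq\lambda$, and let $A\subseteq\theta$. Suppose that either $\cf\nu>\omega$ and $|A|\leq\nu$, or $\cf\nu=\omega$, $|A|<\nu$ and $A$ is bounded in $\theta$. By (C1), the countable subsets of $A\times\bb$ have a cofinal family of size at most $\nu$, and in each of its elements the first coordinates are bounded in $\theta$. So $\nu$ requests suffice to make $A$ closed at $\theta$. Splitting $I$ into $\nu$ cofinal sets, we can place them by adding at most one request to each $\alpha\in I$. We call this \emph{closing $A$ in $I$}. It can be done for countably many sets $A$ at once.

We show by induction on the cardinals $\nu\in[\bb,\lambda]$ that there is a schedule on $\nu$ for which all $\theta\leq\nu$ are tame. For $\nu=\bb$, close $\bb$ in itself.

To pass from $\nu$ to $\nu^+$, cut $\nu^+$ into the intervals $I_\zeta=[\nu\cdot\zeta,\nu\cdot(\zeta+1))$. Put a translated copy of the schedule for $\nu$ on each of them, and close $\nu^+$ in itself. It remains to make $\nu\cdot\eta$ tame for all $\eta<\nu^+$ of uncountable cofinality. The other ordinals are then tame by induction, using the copies and countable unions.

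If $\cf\nu>\omega$, close $\nu\cdot\zeta$ in $I_\zeta$ for each $\zeta$. Then $\nu\cdot\eta$ is closed at itself whenever $\cf\eta>\omega$.

If $\cf\nu=\omega$, let $\seq{C_\zeta}$ be a $\square_\nu$-sequence; so each $C_\zeta$ has order type less than $\nu$. Fix cardinals $\nu_n<\nu$ with supremum $\nu$, and write $\nu\cdot\xi=\bigcup_nB(\xi,n)$ with $|B(\xi,n)|\leq\nu_n$. For limit $\zeta$ let
$$A(\zeta,n)=\bigcup_{\xi\in C_\zeta}B(\xi,n).$$
These sets have size less than $\nu$, and their union over $n$ is $\nu\cdot\zeta$. Close all of them in $I_\zeta$. If $\cf\eta>\omega$, then each countable subset of $A(\eta,n)$ is contained in $A(\zeta,n)$ for some limit point $\zeta<\eta$ of $C_\eta$. So $A(\eta,n)$ is closed at $\nu\cdot\eta$.

Finally let $\nu>\bb$ be a limit cardinal. On $\bb$ use the schedule for $\bb$. For each cardinal $\mu\in[\bb,\nu)$, put a copy of the schedule for $\mu^+$ on $[\mu,\mu^+)$ and close $\mu^+$ in this interval. Then every cardinal in $[\bb,\nu]$ is closed at itself or is a countable union of such cardinals, so it is tame. The copies take care of the remaining ordinals.
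\end{proof}

Fix such a schedule. For a node $\sigma$, for $\beta<|\sigma|$ and for $i<\bb$ we define the \emph{exits} $E_\sigma(\beta,i)$. Let $E_\sigma(\beta,0)=\omega\setminus\sigma(\beta)$. Let $E_\sigma(\beta,1+i)$ be the member of level $\beta$ and stage $i$ that passes through $\sigma\res\beta$, or $\emptyset$ if there is none. These sets depend only on $\sigma\res(\beta+1)$. An infinite set that is a.d.\ from all exits of $\sigma$ converges to $\sigma$, and by \eqref{eq:ad} it is a.d.\ from $\A_{<|\sigma|}$.

Let $\sigma$ have length $\alpha$ and let $(u,j)\in R_\alpha$. For $n\in\bigcup_kE_\sigma(u(k))$ let $k(n)$ be the least $k$ with $n\in E_\sigma(u(k))$. Put
$$D(\sigma,u,j)=\Big\{n\in\bigcup_kE_\sigma(u(k)):n<g_j(k(n))\Big\}.$$
This set has finite intersection with each $E_\sigma(u(k))$. We let $\Pi(\sigma)$ be the partition generated by $S_\alpha$ and the sets $D(\sigma,u,j)$ for $(u,j)\in R_\alpha$.

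\begin{lemma}\label{lem:exits}
Let $f$ be a labelling, $Y$ a positive set and $\sigma$ a node. If $Y\cap E$ is null for every exit $E$ of $\sigma$, then $Y$ has a positive subset that is a.d.\ from all exits of $\sigma$.
\end{lemma}

\begin{proof}
Let $\theta=|\sigma|$. The hypothesis passes to positive subsets of $Y$, and $\theta$ is tame. So by Lemma~\ref{lem:fusion} it suffices to avoid the exits with index in $\Theta\times\bb$, where $\Theta\subseteq\theta$ has size less than $\bb$ or is closed at $\theta$.

Suppose first that $|\Theta|<\bb$. Take $j$ for $Y$ as in Lemma~\ref{lem:sparse}, and use that lemma to avoid the exits $E_\sigma(\beta,1+i)$ with $\beta\in\Theta$ and $i\geq j$. Fewer than $\bb$ exits remain, and Lemma~\ref{lem:basic}(2) applies to them.

Now suppose that $\Theta$ is closed at $\theta$. Let $Y$ be dense in $P$. For $t\in T_P$ consider the positive set
$$Y^t=Y\cap\{f(t'):t\subseteq t'\in T_P\}.$$
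We claim that some $Y^t$ is as required. Otherwise choose for each $t\in T_P$ an exit $E^t$ with index in $\Theta\times\bb$ such that $E^t\cap Y^t$ is infinite. Take $u$ whose range contains the indices of all the $E^t$ and such that every request $(u,j)$ is scheduled below $\theta$. Let $k(n)$ be defined from $\sigma$ and $u$ as above.

\begin{clm}
For each $t\in T_P$, the function $k(n)$ is unbounded on $Y^t$.
\end{clm}

\begin{proof}[Proof of Claim]
For each $m$ the set $Y\cap\bigcup_{k<m}E_\sigma(u(k))$ is null, so it is not dense in $P\cap[t]$. Hence it is disjoint from $Y^{t'}$ for some $t'\in T_P$ extending $t$. Every $n\in E^{t'}\cap Y^{t'}$ has $k(n)\geq m$.
\end{proof}

Let $h_t(m)$ be the least $n\in Y^t$ with $k(n)\geq m$. As there are only countably many $t$, there is $j$ such that $g_j\not\leq^*h_t$ for all $t\in T_P$. Let $\alpha<\theta$ be such that $(u,j)\in R_\alpha$, and put $D=D(\sigma\res\alpha,u,j)$.

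If $n=h_t(m)<g_j(m)$, then $n<g_j(k(n))$ and so $n\in D\cap Y^t$. Thus $Y\cap D$ is dense in $P$. The set $Y\setminus D$ is dense in $P$ as well, since it almost contains each $E^t\cap Y^t$. But $\sigma(\alpha)$ is contained in $D$ or disjoint from $D$. So $Y\cap E_\sigma(\alpha,0)$ is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:caseA}]
Suppose that all members of $\A$ are $f$-null. Then Lemma~\ref{lem:exits} gives $(\dagger)$, with $Y'$ a.d.\ from $\A_{<|\sigma|}$. By Lemmas~\ref{lem:regular} and~\ref{lem:served} some member is $f$-positive, a contradiction.
\end{proof}

\section{The case $\spl\leq\bb$}

It remains to prove the following.

\begin{theorem}\label{thm:caseB}
If $\spl\leq\bb$, then the construction can be carried out so that $\A$ has an $f$-positive member for every labelling $f$.
\end{theorem}

Assume $\spl\leq\bb$, so that $\lambda=\bb$. For $\sigma$ of length $\alpha$ let $\Pi(\sigma)=\{S_\alpha,\omega\setminus S_\alpha\}$. We identify $\Lev_\theta$ with $2^\theta$, writing $S^1_\alpha=S_\alpha$ and $S^0_\alpha=\omega\setminus S_\alpha$. Then $K_\theta(a)$ is the compact set of all $\rho\in2^\theta$ such that $a\cap\bigcap_{\alpha\in F}S_\alpha^{\rho(\alpha)}$ is infinite for every finite $F\subseteq\theta$.

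This time $(\dagger)$ is immediate from Lemma~\ref{lem:basic}(2). The difficulty is that, when $\kappa=\bb$, there may be $\bb$ members passing through a single node. We will separate them further up in the tree.

\begin{definition}
Let $\theta\leq\eta<\bb$. An infinite set $a$ is \emph{$(\theta,\eta)$-flat} if the restriction map $K_\eta(a)\to K_\theta(a)$ is injective.
\end{definition}

By compactness, $a$ is $(\theta,\eta)$-flat iff for each $\alpha<\eta$ there is a finite $F\subseteq\theta$ such that $S_\alpha$ splits none of the sets $a\cap\bigcap_{\beta\in F}S_\beta^{\varepsilon(\beta)}$, for $\varepsilon\in2^F$. So flatness is preserved in forcing extensions.

\begin{lemma}\label{lem:flat}
Assume $\kappa=\bb$. Let $f$ be $\theta$-regular and let $Y$ be $f$-positive. Let $\B$ be a family of fewer than $\bb$ sets, where each $d\in\B$ is $(\theta,\eta(d))$-flat for a given $\eta(d)<\bb$. Then there are $\eta\in(\theta,\bb)$ and an $f$-positive $(\theta,\eta)$-flat set $a\subseteq Y$ such that $K_\eta(a)\cap K_\eta(d)=\emptyset$ for all $d\in\B$ with $\eta(d)=\eta$.
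\end{lemma}

\begin{proof}
Let $z$ be Sacks generic below a perfect subset of $G_f(Y)$, and work in $V[z]$. The set $x_\emptyset=Y\cap f[z]$ is infinite. By regularity and absoluteness, no $S_\alpha$ with $\alpha<\theta$ splits it.

Recall that the sets $S_\alpha$ still form a splitting family. Given $x_w$, let $\alpha_w$ be the least $\alpha$ such that $S_\alpha$ splits $x_w$, and let $x_{wk}=x_w\cap S^k_{\alpha_w}$ for $k<2$. For $r\in2^\omega$ let $\eta_r=\sup_n\alpha_{r\res n}$ and let $y_r\subseteq x_\emptyset$ be a pseudointersection of the sets $x_{r\res n}$. Then $\theta<\eta_r$, and $\eta_r<\bb$ by properness. The set $y_r$ converges to a node $\rho_r\in2^{\eta_r}$. These nodes are pairwise distinct and they agree below $\theta$.

The ordinals $\eta_r$ take only countably many values. So one value $\eta$ is taken by as many $r$ as there are reals in $V[z]$, hence by at least $\kappa$ many. For each $d\in\B$ with $\eta(d)=\eta$, flatness implies that $K_\eta(d)$ contains at most one of the corresponding nodes $\rho_r$. Since $|\B|<\bb=\kappa$ and $\kappa$ is a cardinal of $V[z]$, we conclude that some infinite subset of $Y\cap f[z]$ converges to a node of length $\eta$ that lies in none of these sets $K_\eta(d)$.

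Return to $V$ and take a condition that decides $\eta$. Let $\B'=\{d\in\B:\eta(d)=\eta\}$. By Lemma~\ref{lem:names} there is a sublabelling $f'$ of $f$ with range in $Y$ such that $\Sacks$ forces
\begin{equation}\label{eq:forced}
f'[\dot z]\text{ converges to a node in }2^\eta\setminus\bigcup_{d\in\B'}K_\eta(d).
\end{equation}
For each $\alpha<\eta$, the Borel set of all $z$ such that $S_\alpha$ splits $f'[z]$ is therefore countable. By Lemma~\ref{lem:clopen} there is a perfect set $Q$ that avoids these countable sets and on which all the sets $B_\alpha=\{z:f'[z]\subseteq^*S_\alpha\}$, for $\alpha<\eta$, have clopen traces. So for $z\in Q$ the set $f'[z]$ converges to a node $\psi(z)\in2^\eta$, and $\psi$ is continuous. Coordinate by coordinate, this remains true in forcing extensions.

For $d\in\B'$ the closed set $\psi^{-1}[K_\eta(d)]$ is countable, since a perfect subset of it would force the failure of \eqref{eq:forced}. Shrinking $Q$, we may assume that $\psi[Q]$ is disjoint from $K_\eta(d)$ for all $d\in\B'$.

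For $\alpha<\eta$ let $N_\alpha$ be the set of all $f'(t)$, with $t\in T_Q$, for which exactly one of the statements $f'(t)\in S_\alpha$ and $Q\cap[t]\subseteq B_\alpha$ holds. Then $G_{f'}(N_\alpha)=\emptyset$. By Lemma~\ref{lem:basic}(2) there is an $f'$-positive set $a\subseteq f'[T_Q]$ that is a.d.\ from all the $N_\alpha$.

A free ultrafilter containing $a$ has an $f'$-limit $z\in Q$, and it contains $S_\alpha$ iff $z\in B_\alpha$. Hence $K_\eta(a)\subseteq\psi[Q]$. As $\psi(z)\res\theta=\varphi_{f'}(z)$ and $\varphi_{f'}$ is injective, $a$ is $(\theta,\eta)$-flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:caseB}]
If $\kappa<\bb$, we run the construction as it stands. If $\kappa=\bb$, we shrink each member $a_f$ of level $\theta$, at the moment when it is chosen, by applying Lemma~\ref{lem:flat} to it and to $\B_f$. We record the resulting ordinal as $\eta(a_f)$. Two distinct members $a_f,a_{f'}$ of the same level either satisfy $Z_f\cap Z_{f'}=\emptyset$, or one of them was taken into account when the other was shrunk. Therefore:
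\begin{enumerate}
\item[$(*)$] For all $\alpha<\eta<\bb$ and $\rho\in2^\eta$, there is at most one $a\in\A_\alpha$ with $\eta(a)=\eta$ and $\rho\in K_\eta(a)$.
\end{enumerate}

Suppose that all members of $\A$ are $f$-null. By Lemma~\ref{lem:regular} we may assume that $f$ is $\theta$-regular for some $\theta<\bb$. Thus $K_\alpha(\ran f)$ is finite for each $\alpha<\theta$.

Let $\F$ be the set of those $a\in\A_{<\theta}$ that have infinite intersection with $\ran f$. By \eqref{eq:ad}, an element of $\F$ of level $\alpha$ passes through one of the finitely many nodes in $K_\alpha(\ran f)$. So $|\F|\leq|\theta|\cdot\kappa$.

\begin{clm}
There is a perfect set $P$ such that fewer than $\bb$ elements of $\F$ have infinite intersection with $f[T_P]$.
\end{clm}

\begin{proof}[Proof of Claim]
If $\kappa<\bb$, take $P=2^\omega$. Assume $\kappa=\bb$.

If $a\in\F$ and $\eta(a)<\theta$, then $K_{\eta(a)}(a)$ meets the finite set $K_{\eta(a)}(\ran f)$. By $(*)$ there are only finitely many such $a$ for each level and each value of $\eta(a)$. So there are fewer than $\bb$ of them in total.

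Now let $a\in\F$ have level $\alpha$ and let $\eta(a)\geq\theta$. By flatness, $K_\theta(a)$ contains at most one extension of each node of length $\alpha$. Hence $K_\theta(a)\cap\ran\varphi_f$ is finite. As $|\F|\leq\bb<\cc$, there is a perfect $P$ such that $\varphi_f[P]$ avoids all these finite sets. By \eqref{eq:ad}, $f[T_P]$ has finite intersection with every such $a$.
\end{proof}

By Lemma~\ref{lem:basic}, $f$ has a sublabelling whose range is contained in $f[T_P]$ and is a.d.\ from $\A_{<\theta}$. This sublabelling is $\theta$-regular, so Lemma~\ref{lem:served} gives a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:covering}, and so of Theorem~\ref{thm:main}.

\begin{remark}
Property (C1) was used only in Lemmas~\ref{lem:clopen} and~\ref{lem:schedule}, and (C2) only in Lemma~\ref{lem:stages}. We do not know whether (C2) is a theorem of ZFC, nor whether the use of (C1) can be avoided. A model with no Sacks indestructible mad family would have to satisfy $\mathfrak{a}=\cc\geq\aleph_4$ and to have an inner model with a measurable cardinal.
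\end{remark}

\end{document}
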